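\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{Arithmeticity of fully augmented link complements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{fully augmented link, arithmetic link, circle packing.}

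\begin{document}

\begin{abstract}
We classify the arithmetic hyperbolic fully augmented links in the $3$-sphere. They form three explicit families, whose nerves are built from tetrahedra, from octahedra, or from square pyramids and cubes. In the third family a single half-twist can destroy arithmeticity. We also treat links in thickened surfaces. On the torus a fully augmented link is arithmetic exactly when its nerve is $6$-regular, and in higher genus it is never arithmetic. These results follow from a classification that covers all polyhedral partners of these links and their reflection groups. The proofs combine the geometry of circle packings with an action on a $2$-adic tree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The complement of a hyperbolic link is a quotient $\HH^3/\Gamma$, and the link is \emph{arithmetic} if a conjugate of $\Gamma$ is commensurable with $\PSL_2(\cO)$, where $\cO$ is the ring of integers of an imaginary quadratic field. Reid \cite{Reid} proved that the figure-eight is the only arithmetic knot. No classification of arithmetic links is known. In this paper we give one for \emph{fully augmented links} (FALs). A FAL is obtained from a link diagram by encircling each twist region with a \emph{crossing circle} and deleting all full twists. A crossing circle is \emph{twisted} if a half-twist remains at it, and FALs that differ only in their half-twists are \emph{half-twist partners}.

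Agol and Thurston \cite[Appendix]{Lac} decomposed FAL complements into pairs of right-angled ideal polyhedra; see also \cite{FP,Pur}. Arithmetic examples appear in work of Thurston \cite{Th} and Chesebro--DeBlois--Wilton \cite{CDW}. Meyer--Millichap--Trapp \cite{MMT} showed that the complement $M_n$ of the pretzel FAL with $n$ crossing circles, and each of its half-twist partners, is arithmetic precisely for $n=3,4$. See Neumann--Reid \cite{NR} and Kellerhals \cite{Kel} for other treatments of $M_n$. Recently, Allcock--Devlin--Felikson--Kontorovich--Whitehead \cite{ADFKW} proved a conjecture of Kontorovich--Nakamura \cite{KN}. Using the Scharlau--Walhorn list of reflection groups, they showed that arithmetic right-angled ideal polyhedra fall into three commensurability classes, and that the polyhedra in each class are tiled by a single polyhedron. This gives another proof of the result on $M_n$. However, as we will see, the polyhedron of a FAL does not determine whether the link is arithmetic.

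Our classification is stated in terms of the \emph{nerve} of a FAL. This is a triangulation $T$ of $\mathbb S^2$ with one vertex for each region of the projection plane. Each crossing circle gives an edge of $T$, called a \emph{crossing edge}, which we call twisted if the circle is. A \emph{stack} is a $3$-ball obtained by gluing finitely many polyhedra face to face in the pattern of a tree. A single polyhedron counts as a stack.

\begin{thm}\label{thm:main}
A hyperbolic FAL in $\mathbb S^3$ with nerve $T$ is arithmetic if and only if one of the following holds.
\begin{enumerate}
\item $T$ is the boundary of a stack of tetrahedra.
\item $T$ is the boundary of a stack of octahedra.
\item $T$ is the boundary of a stack of square pyramids and cubes in which pyramids glued along a triangle have the same apex, and no twisted crossing edge ends at an apex.
\end{enumerate}
The invariant trace field is $\Q(i)$ in case \textup{(i)} and $\Q(\sqrt{-2})$ otherwise. In particular, every arithmetic FAL complement is commensurable with $M_3$ or $M_4$.
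\end{thm}

The first two families are the expected ones. Their complements are assembled from regular ideal octahedra or from right-angled ideal cuboctahedra; compare \cite{Pur,CDW}. The third family behaves differently. Half-twist partners of a pretzel FAL are always commensurable \cite{MMT}, but in general we have the following.

\begin{cor}\label{cor:twist}
For every $j\ge1$ there is an arithmetic FAL with $8j+4$ crossing circles, all untwisted, that becomes non-arithmetic when half-twists are added at any nonempty set of crossing circles. On the other hand, removing half-twists from an arithmetic FAL always leaves an arithmetic FAL.
\end{cor}

Our next result concerns FALs drawn on a closed orientable surface $F$ of positive genus. We assume that the nerve is a triangulation of $F$ with simplicial universal cover, so that the right-angled decomposition is available. Kwon \cite{Kwon} developed this decomposition on the torus. In genus at least two the link exterior has totally geodesic boundary, and we call the link arithmetic if the double of its exterior is arithmetic. This is the convention of Futer--Kaplan-Kelly \cite{FK}, who classified the arithmetic right-angled tiling links; see also \cite{CKP}.

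\begin{thm}\label{thm:surfaces}
Let $\cF$ be such a FAL in $F\times I$. If $F$ is a torus, then $\cF$ is arithmetic if and only if every vertex of its nerve has degree six, and in that case its invariant trace field is $\Q(\sqrt{-3})$. If $F$ has genus at least two, then $\cF$ is not arithmetic.
\end{thm}

We deduce both theorems from Theorems \ref{thm:pairings} and \ref{thm:genus}, which decide arithmeticity for every way of pairing the triangles of $T$. They therefore also cover the reflection group of the polyhedron and the \emph{polyhedral partners} of \cite{MMT}, which include the nested links of \cite{HOT}. We do not use \cite{ADFKW} or any list of reflection groups.

The paper is organized as follows. Section \ref{sec:geo} describes the geometric decomposition and the circle packings that we need. Section \ref{sec:trace} restricts the trace field, and Section \ref{sec:tree} turns integrality at the prime $2$ into a labeling of the nerve. Sections \ref{sec:arith} and \ref{sec:genus} classify the arithmetic pairings. In Section \ref{sec:links} we return to links and prove the results stated above.

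\section{Geometric decomposition of fully augmented links}\label{sec:geo}

In this section we attach a lattice to each FAL and collect some facts about circle packings. M\"obius maps are allowed to reverse orientation. For a subring $R\subset\C$ closed under complex conjugation, $G(R)$ denotes the group generated by $\PGL_2(R)$ and $z\mapsto\bar z$.

\subsection{FAL complements and pairings}

A \emph{triangulation} $T$ of a closed orientable surface $F$ is always assumed to have simplicial universal cover. By the Koebe--Andreev--Thurston theorem \cite[Chapter 13]{Th}, $T$ is the tangency pattern of a circle packing for a constant curvature metric on $F$. This lifts to a family of disks $Q_T$, unique up to M\"obius maps, in a domain $\Omega$ that is the sphere, the plane or a round disk. Let $\Pi$ be the deck group.

Each triangle has a dual circle through its three points of tangency. Removing from $\HH^3$ the half-spaces over the disks and the dual disks leaves a right-angled polyhedron $P_T$. Its \emph{white} faces come from the disks. Its \emph{shaded} faces come from the dual disks and are ideal triangles. In genus at least two we also truncate $P_T$ along the plane $H$ bounded by $\partial\Omega$.

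\begin{defn}
A \emph{pairing} $\phi$ of $T$ is an involution $t\mapsto t'$ of its triangles, possibly with fixed points, together with isomorphisms $\phi_t\colon t\to t'$ such that $\phi_{t'}=\phi_t^{-1}$. Glue the shaded faces of $P_T/\Pi$ by the corresponding isometries, and mirror the other faces. We denote the resulting orbifold by $\HH^3/\Gamma(T,\phi)$.
\end{defn}

This orbifold has finite volume. It is complete because the gluings match the horospherical rectangles whose shaded sides have length one. The lattice $\Gamma(T,\phi)$ is generated by $\Pi$, the reflections $r_u$ in the boundaries of the disks $u\in Q_T$, the lifts $g_t$ of the gluing maps and, in genus at least two, the reflection $r_H$.

The nerve of a hyperbolic FAL in $\mathbb S^3$ is a triangulation in which each triangle has exactly one crossing edge. Every triangulation of $\mathbb S^2$ with such a set of edges arises, with any choice of half-twists \cite[Section 2]{Pur}. The complement consists of two copies of $P_T$, exchanged by an isometric involution. The quotient is $\HH^3/\Gamma(T,\phi)$, where $\phi$ pairs the two triangles at each crossing edge $e$ and preserves $e$. It fixes the endpoints of $e$ if $e$ is untwisted, and exchanges them if $e$ is twisted.

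This construction is local, so the exterior of a FAL in $F\times I$, doubled in genus at least two, likewise covers $\HH^3/\Gamma(T,\phi)$ with finite degree. By definition, a polyhedral partner also has an involution exchanging its two polyhedra, so it double covers the orbifold of some pairing. The identity pairing gives the reflection orbifold. Thus it suffices to decide when $\Gamma(T,\phi)$ is arithmetic.

\subsection{Packings and widths}

We will have to consider some four-sided gaps. A \emph{triangle} is a set of three mutually tangent disks. A \emph{square} is a M\"obius image of four congruent, cyclically tangent disks centered at the corners of a Euclidean square. Both are called \emph{chains}.

A \emph{packing} is a locally finite family of closed round disks in $\Omega$ with disjoint interiors, other than a single chain, such that each component of its complement (an \emph{interstice}) is a complementary component of a chain in the family (a \emph{face}). For a finite packing, $\Omega$ is the sphere. A packing is \emph{triangulated} if all its faces are triangles. An \emph{edge} $e$ is a pair of tangent disks, and $p_e$ is their common point.

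An edge is in \emph{standard position} if its disks are the half-planes $\re z\le0$ and $\re z\ge1$. Adding the disk with diameter $[0,1]$ gives a triangle $t_0$. Adding instead the disks with diameters $[0,\frac12]$ and $[\frac12,1]$ gives a square $s_0$. The two faces at an edge $e$ in standard position are vertical translates of these models, say by $iy$ and $iy'$. The \emph{width} of $e$ is
\[
w_e=|y-y'|>0 .
\]
If both faces are triangles, then $w_e\ge1$, with equality exactly when the four disks are mutually tangent. In the triangulated case $w_e$ is the shape of the cusp rectangle of \cite{FP}, and is the cross ratio parameter of \cite{KMT}. A \emph{frame} of a chain is a M\"obius map carrying $t_0$ or $s_0$ to it.

\begin{lem}\label{lem:ring}
Suppose $F$ has genus at most one and $t_0$ is a face of $Q_T$. If $iw_e\in R$ for every edge $e$, then $\Gamma(T,\phi)\subset G(R)$.
\end{lem}

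\begin{proof}
Two frames of one triangle differ by a symmetry of $\{0,1,\infty\}$, which lies in $G(\Z)$. Suitable frames of the two faces at $e$ differ by $z\mapsto z\pm iw_e$. Hence all frames of faces lie in $G(R)$. Each $g_t$, and each element of $\Pi$, is a quotient of two frames. Each $r_u$ is the conjugate of $z\mapsto-\bar z$ by a frame.
\end{proof}

Up to sign, the trace of a product of two reflections is twice the inversive distance between their circles. If disks $v,v'$ of diameters $\rho,\rho'$ touch a line from the same side at points a distance $w$ apart, this gives
\begin{equation}\label{eq:trace}
\tr(r_vr_{v'})=\pm\Bigl(\frac{4w^2}{\rho\rho'}-2\Bigr).
\end{equation}

Now let $u$ be a disk of a triangulated packing, with neighbors $u_1,\dots,u_n$ in cyclic order, and let $w_j$ be the width of the edge $uu_j$. We recall the standard relations among the $w_j$; compare \cite{Pen,KMT}. Make $u$ the lower half-plane. Represent the disk of diameter $y^{-2}$ touching it at $x/y$ by the vectors $\pm(x,y)$, and represent the half-plane $\operatorname{Im}z\ge x^2$ by $\pm(x,0)$. This is $\mathrm{SL}_2(\mathbb R)$-equivariant, and two disks are tangent when their vectors have determinant $\pm1$.

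The neighbors go once around $u$. We may therefore choose vectors $\xi_j$ representing $u_j$, for $j\in\Z$, so that $\xi_{j+n}=-\xi_j$ and the numbers $\lambda_{j,l}=\det(\xi_j,\xi_l)$ satisfy $\lambda_{j,j+1}=1$. Normalizing $\xi_j=(1,0)$ shows that $\lambda_{j-1,j+1}=w_j$. Therefore
\begin{equation}\label{eq:frieze}
\begin{gathered}
\xi_{j-1}+\xi_{j+1}=w_j\xi_j,\\
\lambda_{-1,2}=w_0w_1-1,\qquad \lambda_{-1,3}=w_0w_1w_2-w_0-w_2 .
\end{gathered}
\end{equation}
Formula \eqref{eq:trace} becomes $\tr(r_{u_j}r_{u_l})=\pm(4\lambda_{j,l}^2-2)$. In small degrees, the relation $\xi_{j+n}=-\xi_j$ gives
\begin{equation}\label{eq:small}
w_j=1\ \ (n=3),\quad w_jw_{j+1}=2\ \ (n=4),\quad w_jw_{j+1}=1+w_{j+3}\ \ (n=5).
\end{equation}

\subsection{Blocks and stacks}\label{sub:blocks}

Put $\theta=\sqrt{-2}$. We name packings after their nerves.
\begin{itemize}
\item A \emph{tetrahedron} consists of four mutually tangent disks. Its widths are $1$.
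\item The standard \emph{octahedron} $O$ consists of the two standard half-planes, the disks of diameter $1$ centered at $\frac12$ and $\frac12+\theta$, and the disks of diameter $\frac12$ centered at $\frac14+\frac\theta2$ and $\frac34+\frac\theta2$. Its widths are $\sqrt2$.
\item A \emph{pyramid} is an octahedron with one disk removed. Its lateral edges have width $\sqrt2$ and its base edges have width $1/\sqrt2$.
\item A \emph{cube} consists of the base of a pyramid and its mirror image in the boundary of the apex disk. Its widths are $1/\sqrt2$.
\item The \emph{hexagonal packing} is the $6$-regular packing of the plane by congruent disks. Its widths are $\sqrt3$.
\end{itemize}
The tetrahedron, octahedron and cube are M\"obius equivalent to the regular packings of the round sphere, so they have all the symmetries of their nerves.

Let $f$ be a face of a packing $Q$, and let $f'$ be a face of the same kind of a finite packing $Q'$. Any isomorphism $f'\to f$ is realized by a M\"obius map that moves the other disks of $Q'$ into the interstice of $f$. The union is a packing, in which widths add along the edges of $f$. We say that it is obtained by \emph{attaching} $Q'$ to $Q$. In this way every stack gives a packing whose nerve is the boundary of the stack.

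Conversely, suppose a packing $Q$ contains a packing $B$ with the same domain. For a face $f$ of $B$, let $Q_f$ consist of $f$ and the disks of $Q$ in its interstice. Either $Q_f=f$, or $Q_f$ is a finite packing whose faces are $f$ and some faces of $Q$. We recover $Q$ by attaching these packings to $B$, and we call this \emph{splitting along $B$}. If $Q$ is finite, each $Q_f$ has fewer disks than $Q$.

We will find such packings $B$ using the next lemma. It is a geometric form of the theorems of Conway--Coxeter \cite{CC} and Holm--J\o rgensen \cite{HJ} on frieze patterns. It only involves one disk and the faces around it.

\begin{lem}\label{lem:tile}
Let $B$ be an octahedron, a cube or a M\"obius image of the hexagonal packing, and let $w_B$ be its width. Suppose $B$ shares a face $f$ and its interstice with $Q$, and let $u\in f$. If all faces of $Q$ at $u$ are of the same kind as $f$, and all widths at $u$ lie in $w_B\Z$, then every neighbor of $u$ in $B$ belongs to $Q$.
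\end{lem}

\begin{proof}
Regard the complement of $u$ as a hyperbolic plane. The neighbors of $u$ in $Q$ are horodisks at the vertices of an ideal polygon $W$. The widths at $u$ are the lengths of the horocyclic arcs inside $W$. Similarly, $B$ gives a regular ideal polygon $S$. Reflections in the sides of $S$ generate a tiling with one horodisk at each vertex, and the edges of this tiling cut each horocycle into arcs of length $w_B$.

The signed distance between consecutive horodisks depends only on the kind of face, so it is the same for $W$ and for the tiling. The side of $W$ given by $f$ belongs to the tiling, together with its two horodisks. The next side belongs to the tiling because the width is a multiple of $w_B$, and then so does the next horodisk. Continuing around $W$, we see that $W$ is a union of tiles and that its horodisks are those of the tiling. One of these tiles is $S$.
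\end{proof}

\section{Trace fields}\label{sec:trace}

Let $k=\Q(\sqrt{-d})$ with $d>0$ squarefree, and let $\cO$ be its ring of integers. A family of disks is \emph{rational} if its points of tangency lie in $\mathbb P^1(k)$. The frames of a rational chain lie in $G(k)$. A rational packing is \emph{integral} if $\tr(r_ur_v)$ is an algebraic integer for all its disks $u,v$. A packing contained in an integral packing is integral.

Whenever $\Gamma=\Gamma(T,\phi)$ is arithmetic, we conjugate it to be commensurable with some $\PSL_2(\cO)$. Then $k$ is its invariant trace field, its traces are algebraic integers, and its set of parabolic fixed points is $\mathbb P^1(k)$; see \cite{MR}. Since $\Gamma$ preserves this set, $\Gamma\subset G(k)$. For each edge $e=uv$, the parabolic $r_ur_v$ fixes $p_e$. Hence \emph{$Q_T$ is integral}. We remain free to change coordinates by $G(k)$.

\begin{lem}\label{lem:integral}
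Let $Q$ be an integral packing.
\begin{enumerate}
\item Its widths lie in $\frac{\sqrt d}4\Z$. If $Q$ is triangulated, they lie in $\frac{\sqrt d}2\Z$.
\item If $Q$ is triangulated and has a disk of degree at most five, then either $d=2$, or $d=1$ and $Q$ contains a tetrahedron.
\end{enumerate}
\end{lem}

\begin{proof}
Put $e$ in standard position using a frame of an adjacent face. Then $iw_e\in k$, so $w_e\in\sqrt d\,\Q$. Apply \eqref{eq:trace} to the bounded disks of the two faces that touch the left half-plane. Their diameters are $1$ or $\frac12$, so $16w_e^2\in\Z$, and $4w_e^2\in\Z$ if both faces are triangles. Since $d$ is squarefree, (i) follows.

For (ii), an edge of width $1$ lies in a tetrahedron and forces $d=1$. So suppose that $d\neq2$ and that all widths exceed $1$. Write $w_j=m_j\sqrt d/2$ at the given disk and use \eqref{eq:small}. Degree three is impossible. In degree four we have $m_0m_1d=8$, so $d=1$, and this contradicts $m_0,m_1\ge3$. In degree five each $w_{j+3}=w_jw_{j+1}-1$ is rational, so again $d=1$ and all $m_j\ge3$. If $w_3$ is the least width, then $w_3^2\le w_0w_1=1+w_3$, so $w_3=\frac32$. This gives $m_0m_1=10$, which is impossible.
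\end{proof}

\begin{prop}\label{prop:not2}
Suppose $\Gamma(T,\phi)$ is arithmetic and $d\ne2$. If $F$ is a sphere, then $T$ bounds a stack of tetrahedra. If $F$ is a torus, then $T$ is $6$-regular.
\end{prop}

\begin{proof}
A finite triangulated packing has a disk of degree at most five. If it is integral, it therefore contains a tetrahedron. Splitting along this tetrahedron and using induction proves the first statement.

On the torus the average degree is six. If $T$ is not $6$-regular, then $d=1$ by Lemma \ref{lem:integral}. The triangles of $Q_T$ have bounded diameter and do not cross one another. Hence deleting every disk enclosed by a triangle leaves a $\Pi$-invariant triangulated integral packing with no tetrahedron. By Lemma \ref{lem:integral} it is $6$-regular, so by uniqueness it is the hexagonal packing. Its width $\sqrt3$ contradicts $d=1$.
\end{proof}

\section{The tree at the prime two}\label{sec:tree}

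So far the pairing has played no role. It enters through the action of $\Gamma(T,\phi)$ on a Bruhat--Tits tree; see \cite[Chapter II]{Serre} for background.

\subsection{A fixed point}

Suppose that $k$ has only one prime $\fp$ above $2$, and let $\nu$ be its normalized valuation. The vertices of the tree $X$ are the balls
\[
B(a,n)=\{z\in k_\fp:\nu(z-a)\ge n\},
\]
and $B(a,n)$ is adjacent to $B(a,n+1)$. The tree is locally finite, its set of ends is $\mathbb P^1(k_\fp)$, and $G(k)$ acts on it. Affine maps and conjugation act on balls in the obvious way.

The three points of tangency of a rational triangle $t$ span a tripod in $X$. Let $o(t)$ be its center. For imaginary $\tau\in k$ we have $o(t_0+\tau)=B(\tau,0)$. So if the faces at an edge $e$ are triangles $t_1,t_2$, then
\begin{equation}\label{eq:dist}
\dist(o(t_1),o(t_2))=2\max\{0,-\nu(iw_e)\},
\end{equation}
and the midpoint of $[o(t_1),o(t_2)]$ lies on the ray from $o(t_1)$ to $p_e$.

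\begin{lem}\label{lem:fixed}
If $\Gamma=\Gamma(T,\phi)$ is arithmetic, it fixes a point $c\in X$ that is a vertex or the midpoint of an edge. Any such $c$ satisfies $\dist(c,o(t))\le\nu(2)$ for every face $t$ of $Q_T$. In genus at most one, $c$ can be taken to be a vertex.
\end{lem}

\begin{proof}
A finite index subgroup fixes $B(0,0)$, so $\Gamma$ has a finite orbit and fixes its center. Choose coordinates with $t=t_0$ in which the path from $o(t)$ to $c$ does not start toward $\infty$. The reflections in the two half-planes have product $z\mapsto z+2$. This map fixes that path, and it fixes $B(a,n)$ only if $n\le\nu(2)$. The bound follows.

By \eqref{eq:dist}, the vertices $o(t)$ all lie in one class of the bipartition of $X$. The reflection $r_u$ fixes $o(t)$ when $u\in t$. Each $g_t$, and each element of $\Pi$, takes some face to a face. So in genus at most one $\Gamma$ preserves the bipartition and inverts no edge.
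\end{proof}

\subsection{Labels}

For the rest of this section let $d=2$. Then $\cO=\Z[\theta]$, $\fp=(\theta)$, $\nu(2)=2$, and $X$ is trivalent. For $w\in\frac{\sqrt2}4\Z$ we have
\begin{equation}\label{eq:val}
\nu(iw)\ge0\ \Longrightarrow\ w\in\sqrt2\,\Z,\qquad
\nu(iw)\ge-1\ \Longrightarrow\ w\in\tfrac1{\sqrt2}\Z .
\end{equation}

For a rational square $s$, join opposite points of tangency by two lines in $X$, and let $m(s)$ be the midpoint of the shortest path between them. For $s_0$ the lines are $(0,1)$ and $(\frac12,\infty)$. The path runs from $B(0,0)$ to $B(0,-2)$, so $m(s_0)=B(0,-1)$. The third neighbor of $m(s_0)$ is $B(\frac\theta2,0)$.

\begin{defn}
Fix a vertex $c$ of $X$. A rational triangle $t$ is \emph{admissible} if $\dist(c,o(t))\le2$. A rational square $s$ is \emph{admissible} if $\dist(c,m(s))\le1$. To define the \emph{label} of an edge $e$ of a rational chain, move $e$ to standard position by an element of $G(k)$. If this takes $c$ to $B(a,n)$, the label is $-n$.
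\end{defn}

The stabilizer of the standard edge preserves the radii of balls, so the label is well defined. Moving $c$ one step toward $p_e$ raises the label by one, and any other step lowers it by one.

\begin{defn}\label{def:blocks}
A \emph{labeled block} is one of the following.
\begin{center}
\begin{tabular}{ll}
pyramid & base edges $1,1,1,1$; lateral edges $-1$\\
cube & all edges $1$\\[3pt]
pyramid & all edges $0$\\
pyramid & base edges $2,0,2,0$ in cyclic order; lateral edges $-2$\\
cube & four parallel edges $2$; the other edges $0$
\end{tabular}
\end{center}
A \emph{labeled stack} is a stack of labeled blocks whose gluings preserve labels.
\end{defn}

\begin{lem}\label{lem:labels}
\leavevmode
\begin{enumerate}
\item A rational chain is admissible if and only if its labels are those of a face of a labeled block. Each such labeling of the chain is induced by exactly one vertex $c$.
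\item The square faces of a rational pyramid or cube all have the same vertex $m$. The labelings induced by $m$ and its three neighbors are exactly those in Definition \ref{def:blocks}. In particular, if one square face is admissible, then all faces are.
\item If $t$ is a lateral face of a rational pyramid, then $m$ is the neighbor of $o(t)$ in the direction of $p_e$, where $e$ is the base edge of $t$.
\end{enumerate}
\end{lem}

\begin{proof}
For a triangle $t$, the vertex $o(t)$ induces $(0,0,0)$. Its three neighbors induce the three arrangements of $(1,-1,-1)$. The six vertices at distance two induce the arrangements of $(2,-2,-2)$ and $(0,-2,-2)$. In general the least label is $-\dist(c,o(t))$.

For a square $s$, the vertex $m(s)$ induces $(1,1,1,1)$. Its neighbors induce $(2,0,2,0)$, $(0,2,0,2)$ and $(0,0,0,0)$. In general the least label is $1-\dist(c,m(s))$. This proves (i).

For a pyramid, take the base to be $s_0$ and the lateral face to be $t=t_0+\frac\theta2$. Then $o(t)=B(\frac\theta2,0)$, which proves (iii). This is the only neighbor of $m$ leading to no point of tangency of $s_0$, so it is the same for all four lateral faces. The lateral labels are $0$ if $c=o(t)$, are $-1$ if $c=m$, and are $-2$ if $c$ is another neighbor of $m$.

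Adjacent faces of a cube can be taken to be $s_0$ and $s_0+\frac\theta2$, and these have the same $m$. Seen from $m$, opposite edges of a face lie in the same direction and adjacent edges lie in different directions. So the three classes of parallel edges correspond to the three neighbors of $m$. This completes (ii).
\end{proof}

One more labeled packing appears on the torus. Let $K$ consist of the disks of diameter $1$ centered at $\frac12+\cO$ and the disks of diameter $\frac12$ centered at $\pm\frac14+\frac\theta2+\cO$. Label an edge $2$ if its point of tangency lies on a line $\re z\in\Z$, and $0$ otherwise.

The disks of $K$ are the bounded disks of the octahedra $O+a$ with $a\in\cO$. Each face of $K$ is either a face of one of these octahedra, or a square obtained by doubling such a face across a line $\re z\in\Z$. The labels of $K$ are induced by $c=B(0,0)$. Indeed, by \eqref{eq:dist} all faces of these octahedra have $o(t)=c$, so their edges have label $0$. Doubling an edge across a line doubles the strip in standard position, which raises the label by $2$ and halves the width. In particular, the widths of $K$ lie in $\frac1{\sqrt2}\Z$.

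\section{Arithmeticity in genus zero and one}\label{sec:arith}

We can now state the classification for arbitrary pairings.

\begin{thm}\label{thm:pairings}
Let $\phi$ be a pairing of a triangulation $T$ of the sphere or the torus. Then $\Gamma(T,\phi)$ is arithmetic if and only if one of the following holds.
\begin{enumerate}
\item $T$ bounds a stack of tetrahedra.
\item $T$ bounds a labeled stack, and $\phi$ preserves the labels.
\item $T$ is obtained from the nerve of $K/L$, for a finite index subgroup $L\subset\Z[\theta]$, by attaching labeled stacks along faces with matching labels, and $\phi$ preserves the labels.
\item $T$ is a $6$-regular triangulation of the torus.
\end{enumerate}
In these four cases $d=1,2,2,3$, respectively.
\end{thm}

The main step is the next proposition. In it $d=2$, and a vertex $c$ is fixed. A packing is \emph{admissible} if it is integral and all its faces are admissible. When $\Omega$ is a plane, Euclidean terms refer to a coordinate in which $\Omega=\C$.

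\begin{prop}\label{prop:block}
Let $Q$ be an admissible packing of the sphere or the plane. Then either $Q$ contains a pyramid or cube whose faces are admissible, or $Q$ is similar to $K$ as a labeled packing.
\end{prop}

\begin{proof}
By Lemma \ref{lem:integral}, all widths lie in $\frac{\sqrt2}4\Z$. There are three cases.

\underline{Case 1}: Some triangular face $t$ has $o(t)\ne c$. Seen from $o(t)$, the vertex $c$ lies in the direction of exactly one point of tangency of $t$. Call the disk $u$ of $t$ that misses this point the \emph{apex} of $t$. Let $e$ be an edge of $t$ at $u$. Choose coordinates so that $t=t_0$, $p_e=\infty$, and $u$ is the left half-plane. Then $c=B(a,n)\subset B(1,1)$.

The label of $e$ is negative, so the other face at $e$ is a triangle $t_0+\tau$, where $\tau=\pm iw_e$. If $\nu(\tau)<0$, then $\dist(c,B(\tau,0))\ge n+2>2$, contrary to admissibility. So $w_e\in\sqrt2\,\Z$ by \eqref{eq:val}, and $\tau\in\fp$. It follows that $o(t_0+\tau)=o(t)$ and $B(1+\tau,1)=B(1,1)$. Thus $u$ is also the apex of this second face.

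Continuing around $u$, we find that all faces at $u$ are triangles and all widths at $u$ lie in $\sqrt2\,\Z$. By Lemma \ref{lem:tile}, $Q$ contains a pyramid with apex $u$ and lateral face $t$. By Lemma \ref{lem:labels}(iii), its vertex $m$ is the first step from $o(t)$ toward $c$. So its base is admissible, and hence so are all its faces.

\underline{Case 2}: Case 1 fails, and some square face $s$ has $m(s)=c$. The only faces carrying the label $1$ are now squares labeled $(1,1,1,1)$. By connectedness, every face is a square with $m=c$. Comparing $m(s_0)=B(0,-1)$ with $m(s_0+\tau)=B(\tau,-1)$ and using \eqref{eq:val}, we see that all widths lie in $\frac1{\sqrt2}\Z$. Lemma \ref{lem:tile}, applied at the four disks of $s$, shows that $Q$ contains a cube with face $s$. Its faces are admissible.

\underline{Case 3}: Every face is labeled $(0,0,0)$, $(0,0,0,0)$ or $(2,0,2,0)$. We will cut $Q$ into triangulated parts and look for octahedra in them.

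Normalize a face of the last kind to be $s_0$, with label $2$ at $\infty$ and at $\frac12$. Then $c=B(0,-2)$. The line $\re z=\frac12$ crosses the interstice in an arc joining these two points. The other face at an edge labeled $2$ is of the same kind, and its arc continues along the same line. So these arcs join up to form disjoint round circles or, when $\Omega=\C$, possibly straight lines. We call these curves \emph{belts}. A belt meets the disks of $Q$ only at points $p_e$ with label $2$, and reflection in the belt exchanges the two disks of $e$. Hence
\begin{equation}\label{eq:mirror}
\text{if a disk of $Q$ touches a belt, its mirror image belongs to $Q$.}
\end{equation}

Let $R$ be a component of the complement of the belts in $\Omega$. Form a family $Q_R$ from the disks of $Q$ in $\overline R$, which we call \emph{old}, and two kinds of \emph{new} disks. For each belt bounding $R$, add the disk on its far side. For each face in $R$ labeled $(0,0,0,0)$, add the disk inscribed in its interstice, which we call a \emph{cap}. Distinct new disks do not meet in $\Omega$.

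Every face $t$ of $Q_R$ is a triangle with at least two old disks, and $o(t)=c$. For a face at a cap, this follows from Lemma \ref{lem:labels}. For half of $s_0$, it holds because the tripods on $\{\infty,0,\frac12\}$ and $\{\infty,\frac12,1\}$ have center $B(0,-2)$. Each width at an old disk is $\sqrt2$, or twice a width of $Q$, or a width of $Q$ plus a multiple of $1/\sqrt2$. By \eqref{eq:dist} and \eqref{eq:val}, it lies in $\sqrt2\,\Z$. Applying Lemma \ref{lem:tile} at two old disks of $t$, we conclude that $Q_R$ contains the octahedron $O_t$ that shares $t$ and its interstice.

Suppose first that, for some $R$ and $t$, no two new disks of $O_t$ are tangent. Then $O_t$ consists of a square $s$ of old disks and two opposite disks, which we call poles. The square is admissible, because $m(s)$ is adjacent to $o(t)=c$. If a pole is old, it forms a pyramid with $s$. If a pole is bounded by a belt, then $s$ and its mirror image form a cube, which lies in $Q$ by \eqref{eq:mirror}. The poles cannot both be caps, since $Q$ would then be the single chain $s$. So we have found the required block.

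Suppose instead that every $O_t$, for every $R$, contains two tangent new disks. Then $\Omega=\C$, and these disks are half-planes bounded by parallel lines. A family $Q_R$ contains at most two half-planes. After a similarity, one of its octahedra $O_t$ is therefore $O$, and all the others are vertical translates of $O$.

Assume that $O+n\theta\subset Q_R$, and let $v$ be its upper disk of diameter $1$. Let $t$ be the face of $Q_R$ just above the point where $v$ touches the left half-plane. Since $O_t$ contains $v$, it is $O+n\theta$ or $O+(n+1)\theta$. In the first case $t$ would contain both half-planes, which is impossible. So $O+(n+1)\theta\subset Q_R$, and the same argument works downward. There is no room for any other translate of $O$, so
\[
Q_R=\bigcup_{n\in\Z}(O+n\theta).
\]
Each bounded disk here touches a half-plane, so it is old. Thus every region $R$ is a strip packed in this pattern. By \eqref{eq:mirror}, neighboring strips are mirror images. Hence $Q=K$, and the belts are the lines $\re z\in\Z$, so the labels also agree.
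\end{proof}

\begin{cor}\label{cor:stack}
A finite admissible packing is the packing of a labeled stack, with labels induced by $c$.
\end{cor}

\begin{proof}
Split along the block given by Proposition \ref{prop:block}. The resulting packings are admissible and have fewer disks. Now use induction and Lemma \ref{lem:labels}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairings}]
Suppose that $\Gamma=\Gamma(T,\phi)$ is arithmetic. If $d\ne2$, Proposition \ref{prop:not2} gives (i) or (iv). So let $d=2$. By Lemma \ref{lem:fixed}, $Q_T$ is admissible for a vertex $c$ fixed by $\Gamma$. Since $\Pi$ and the maps $g_t$ fix $c$, the labels descend to $T$ and are preserved by $\phi$. On the sphere, Corollary \ref{cor:stack} now gives (ii).

On the torus, list the admissible chains contained in $Q_T$. Run through the list, and whenever all disks of the current chain are still present, delete the disks that it encloses. By periodicity the chains have bounded diameter, and only finitely many meet a given compact set. So the process stabilizes on compact sets. It leaves an admissible packing of the plane in which no admissible chain encloses a disk.

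This packing contains no block with admissible faces, since the outer face of a block encloses its other disks. By Proposition \ref{prop:block} we may take it to be $K$. Each interstice of $K$ lies in a horizontal strip of height $1/\sqrt2$. Hence the disks of diameter $1$ in $Q_T$ are exactly those of $K$, and $\Pi$ is a finite index subgroup $L$ of $\cO$. Split $Q_T$ along $K$, and apply Corollary \ref{cor:stack} to one face in each $L$-orbit. This gives (iii).

For the converse, normalize $Q_T$ to have $t_0$ as a face. In case (i) all widths are integers, and in case (iv) they equal $\sqrt3$. By Lemma \ref{lem:ring}, the lattice $\Gamma$ lies in $G(\cO)$ with $d=1$ or $d=3$. So it is arithmetic.

In cases (ii) and (iii), uniqueness shows that $Q_T$ is the packing built by attaching the given blocks. Its widths lie in $\frac1{\sqrt2}\Z$, so $\Gamma\subset G(\cO[\frac12])$ with $d=2$. The widths of the blocks and of $K$ lie in the same set, so all of these packings are rational. The labels on each of them are induced by a vertex of $X$. By Lemma \ref{lem:labels}(i), two that share a face give the same vertex. So a single vertex $c$ induces all the labels.

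Each $g_t$, and each element of $\Pi$, carries some face to a face and preserves its labels. It therefore fixes $c$, again by Lemma \ref{lem:labels}(i). In a suitable frame of a face at $u$, the reflection $r_u$ is $z\mapsto-\bar z$. In this frame $c$ is either $B(\frac\theta2,0)$, or $B(a,n)$ with $a\in\cO$ and $n\le2$. Since $\frac\theta2$ is imaginary and $a+\bar a\in2\Z$, the reflection fixes $c$.

Thus $\Gamma$ fixes $c$. As $X$ is locally finite, a finite index subgroup of $\Gamma$ fixes $B(0,0)$. The stabilizer of $B(0,0)$ in $G(\cO[\frac12])$ is $G(\cO)$, so $\Gamma$ is arithmetic.
\end{proof}

\begin{rem}
It is conjectured in \cite{ADFKW} that a right-angled ideal polyhedron commensurable with the regular ideal octahedron is tiled by such octahedra. Theorem \ref{thm:pairings}, applied to the identity pairing, confirms this when one class of the checkerboard coloring consists of triangles. Indeed, $d=1$ only in case (i), and each tetrahedron of the stack contributes one ideal octahedron to $P_T$.
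\end{rem}

\section{Non-arithmeticity in higher genus}\label{sec:genus}

\begin{thm}\label{thm:genus}
If $F$ has genus at least two, then no $\Gamma(T,\phi)$ is arithmetic.
\end{thm}

There need not be a vertex of small degree here, so we first bound $d$ in another way.

\begin{lem}\label{lem:d3}
If $\Gamma(T,\phi)$ is arithmetic, then $d\le3$.
\end{lem}

\begin{proof}
Consider the vectors $\xi_j$ at any disk, and write $w_j=m_j\sqrt d/2$. Shift and, if necessary, reverse the indices so that $|\xi_0|$ is maximal and $|\xi_1|\ge|\xi_{-1}|$. Put $a_j=|\xi_j|/|\xi_0|\le1$. By \eqref{eq:frieze} and the strict triangle inequality,
\begin{equation}\label{eq:ineq}
w_ja_j<a_{j-1}+a_{j+1},\qquad\text{so that}\qquad w_0<2a_1\le2 .
\end{equation}

\underline{Case 1}: $d\equiv3\pmod4$. Suppose that $d\ge7$. Then $m_0=1$ and $a_1>\sqrt d/4$. From $w_1a_1<2$ we get $m_1d<16$. By integrality, every $2\lambda_{j,l}$ is an algebraic integer. For $\lambda_{-1,2}$ this says that $m_1$ is even, so $d=7$ and $m_1=2$. For $\lambda_{-1,3}$ it then says that $m_2$ is even. Now \eqref{eq:ineq} gives $\sqrt7a_1<1+a_2$ and $\sqrt7a_2<a_1+1$. Hence $a_1<(1+\sqrt7)/6<\sqrt7/4$, a contradiction.

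\underline{Case 2}: $d\equiv1,2\pmod4$. By \eqref{eq:ineq}, it suffices to find a disk at which all widths lie in $\sqrt d\,\Z$. Here $2$ is ramified, so Lemma \ref{lem:fixed} gives a point $c$ within distance two of every $o(t)$. Call an edge \emph{odd} if its width is not in $\sqrt d\,\Z$. An odd edge has $\nu(iw_e)=-h$, where $h=1$ for even $d$ and $h=2$ for odd $d$.

We may assume that there is an odd edge $e$. Of its two faces, let $t$ be one whose center $o(t)$ is at least as far from $c$ as the other. Choose coordinates with $t=t_0$ and $p_e=1$, and let $u$ be the left half-plane. By \eqref{eq:dist}, the path from $o(t)$ to $c$ passes through $B(1,h)$. Elements of this ball have the form $x+y\sqrt{-d}$ with $x\in\Z_2$ odd. In particular, it contains no imaginary element of $k$.

Suppose that some edge at $u$ is odd. Let $e'$ be the first one met on going around $u$ from $t$. One face at $e'$ has center $o(t)$, and the other has a center $o'$ at distance $2h$. The midpoint of $[o(t),o']$ lies on the ray from $B(0,0)$ to $p_{e'}\in\partial u$. So it is a ball containing $0$ or the imaginary number $p_{e'}$, and it is not $B(1,h)$. The paths from $o(t)$ to $c$ and to $o'$ therefore share at most $h-1$ edges. Hence
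\[
\dist(c,o')\ge h+2h-2(h-1)>2 .
\]
This contradiction shows that no edge at $u$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:genus}]
Suppose that $\Gamma=\Gamma(T,\phi)$ is arithmetic, and choose coordinates in which $t_0$ is a face. Since $r_H\in G(k)$, the circle $\partial H$ has an equation
\[
\alpha|z|^2-\bar\beta z-\beta\bar z+\gamma=0,
\]
where $\alpha,\gamma\in\Z$ and $\beta\in\cO$ have no common rational prime factor. We have $\alpha\neq0$, because $\infty$ is a point of tangency. Put $N=|\beta|^2-\alpha\gamma$, so that the circle is $|\alpha z-\beta|^2=N$.

We claim that $N$ is not a norm from $k$. Otherwise $\partial H$ would contain a point of $k$, which is a parabolic fixed point of $\Gamma$. A ray in $H$ toward this point would leave every compact subset of $\HH^3/\Gamma$. But $H/\Pi$ is compact.

Put $b=\beta+\bar\beta$. Up to sign, the products of $r_H$ with the reflections in the three disks of $t_0$ have traces
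\[
\frac b{\sqrt N},\qquad\frac{2\alpha-b}{\sqrt N},\qquad\frac{2\gamma-b}{\sqrt N}.
\]
These are algebraic integers, so $N$ divides $b^2$, $4\alpha^2$ and $4\gamma^2$. An odd prime dividing $N$ therefore divides $\alpha$, $\gamma$ and $\beta^2=b\beta-|\beta|^2$. It does not divide $\beta$, so it ramifies in $k$. If $d=1$ or $2$, it follows that $N$ is a power of $2$, and hence a norm. By Lemma \ref{lem:d3}, we must have $d=3$ and $N=2^x3^y$. Since $3$ and $4$ are norms, $x$ is odd.

The prime $2$ is inert in $\Q(\sqrt{-3})$, so $\nu(2)=1$. The matrix of
\[
r_H(z)=\frac{\beta\bar z-\gamma}{\alpha\bar z-\bar\beta}
\]
has determinant $-N$, of odd valuation. Thus $r_H$ exchanges the two classes of vertices of $X$, and the point $c$ of Lemma \ref{lem:fixed} is the midpoint of an edge. Every $o(t)$ is within distance one of $c$, so it is an endpoint of that edge. By \eqref{eq:dist} these vertices all coincide, and all widths lie in $\sqrt3\,\Z$.

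Every triangle in $Q_T$ is a face. Otherwise it would form, with the disks that it encloses, a finite triangulated integral packing, and Lemma \ref{lem:integral}(ii) would give $d\le2$. By Lemma \ref{lem:tile}, each disk has a cycle of six neighbors forming six triangles with it. These triangles are faces, so $T$ is $6$-regular. Then $\chi(F)=0$, a contradiction.
\end{proof}

\section{Fully augmented links and their half-twist partners}\label{sec:links}

The pairing of a FAL only matches adjacent triangles. We show that this eliminates most of the labelings in Theorem \ref{thm:pairings}. Note that the labels of a labeled stack are all even or all odd, and that in case (iii) of that theorem they are even. A \emph{good matching} is a set of edges containing exactly one edge of each triangle, such that the two triangles at each chosen edge carry the same three labels.

\begin{lem}\label{lem:matching}
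Let $T$ be a labeled triangulation as in Theorem \textup{\ref{thm:pairings}(ii)} or \textup{(iii)}, with even labels. If $T$ has a good matching, then $T$ is a sphere and bounds a stack of octahedra.
\end{lem}

\begin{proof}
Undo all the gluings along triangles. This divides $T$ into closed triangulated surfaces, which we call \emph{pieces}, arranged in a tree. In case (iii) one piece is a torus, and we make it the root. In case (ii) we choose any root. A spherical piece is either an octahedron formed from two pyramids, or the boundary of a stack of cubes with a pyramid on each free face.

A piece that is not an octahedron has triangles labeled $(0,0,0)$, and also triangles that are not. To see this, note that each cube has at least two faces labeled $(0,0,0,0)$ and at least two labeled $(2,0,2,0)$. Passing from cube to cube through faces of either one kind, we eventually reach a pyramid with a base of that kind. For the torus piece, use the triangles of $K$, and start the same walk at a square of $K$.

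In such a piece, the edges separating the triangles labeled $(0,0,0)$ from the others form a nonzero cycle modulo $2$. Each of these edges is the base of a triangle labeled $(0,-2,-2)$, whose other two neighbors are labeled $(2,-2,-2)$. Call these triangles \emph{stranded}. A stranded triangle has no neighbor in its piece with the same labels. In a spherical piece the cycle lies in the $1$-skeleton of the cubes, which is a simple bipartite graph. So such a piece has at least four stranded triangles.

Consider a leaf piece other than the root, attached along a triangle $t$. Since $T$ has a good matching, every stranded triangle of the leaf equals $t$ or is adjacent to $t$. No two stranded triangles are adjacent, so there are at most three. Hence the leaf is an octahedron.

Let $\bar t$ be its face opposite $t$. The three neighbors of $\bar t$ must be matched with $\bar t$ and with two of the three neighbors of $t$. The remaining neighbor of $t$ is matched out of the leaf, across an edge of $t$. It has the same labels as $t$, because each triple of labels occurs an even number of times on the octahedron. So we may delete the leaf, restoring the triangle $t$, and still have a good matching.

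Repeat this until only the root remains. The root then has a good matching, so it has no stranded triangle. Hence it too is an octahedron.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:pairings} to the pairing $\phi$ of the FAL. Stacks of tetrahedra give (i). Suppose $T$ bounds a stack with even labels preserved by $\phi$. Then the crossing edges form a good matching, and Lemma \ref{lem:matching} gives (ii). Conversely, cutting each octahedron of a stack into two pyramids gives a labeled stack with all labels $0$, and every pairing preserves these labels.

Labeled stacks with odd labels are exactly the stacks of pyramids and cubes in which gluings along triangles match apexes. In such a stack, every block containing an apex is a pyramid with that apex. So each triangle of $T$ has exactly one vertex that is an apex, and $\phi$ preserves labels exactly when it takes apexes to apexes. This always holds at an untwisted crossing edge, whose endpoints are fixed. At a twisted crossing edge the endpoints are exchanged, so it holds exactly when neither is an apex. This gives (iii).

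The fields are given by Theorem \ref{thm:pairings}. They are the fields of $M_3$ and $M_4$, and a cusped arithmetic manifold is determined up to commensurability by its field.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surfaces}]
On the torus, Lemma \ref{lem:matching} excludes case (iii) of Theorem \ref{thm:pairings}, which leaves case (iv). In higher genus, apply Theorem \ref{thm:genus}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:twist}]
Take a stack of $j$ cubes, put a pyramid on each of its $4j+2$ free faces, and let $T$ be the boundary. Choose two opposite lateral edges of each pyramid as crossing edges. Each triangle contains exactly one, so we obtain a hyperbolic FAL with $8j+4$ crossing circles. With no half-twists, it is arithmetic by Theorem \ref{thm:main}(iii).

The $1$-skeleton of the cubes is bipartite, so every $3$-cycle of $T$ bounds a face. Hence no stack bounded by $T$ has a gluing along a triangle. This rules out (i) and (ii). It also shows that, in any stack as in (iii), every apex has degree four. Each triangle of $T$ has only one vertex of degree four, so the apexes are the ones we started with. Every crossing edge ends at one of them, so any half-twist makes the link non-arithmetic.

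For the last statement, each condition in Theorem \ref{thm:main} is preserved when half-twists are removed.
\end{proof}

All the half-twist partners in this construction have the same polyhedron $P_T$, and its reflection group is arithmetic by Theorem \ref{thm:pairings}. Thus a FAL with an arithmetic polyhedron need not be arithmetic.

Finally, we return to pretzel FALs. Polyhedral partners of $M_n$ were shown in \cite{MMT} to be non-arithmetic for $n\ge7$. We can now treat every $n$.

\begin{cor}
For $n\ge3$, a polyhedral partner of $M_n$ is arithmetic if and only if $n=3$ or $4$.
\end{cor}

\begin{proof}
The nerve is the bipyramid over an $n$-gon. For $n=3$ it bounds a stack of two tetrahedra. For $n=4$ it bounds a labeled stack with all labels $0$. In both cases every pairing is arithmetic.

For $n\ge5$ every $3$-cycle bounds a face, so a stack as in Theorem \ref{thm:pairings} would have no gluing along a triangle. The nerve is neither a tetrahedron nor an octahedron, so the stack would contain a cube. The eight vertices of this cube would have degree at least six. The bipyramid has at most two such vertices.
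\end{proof}

\begin{thebibliography}{99}

\bibitem{ADFKW}
{\scshape Allcock, D.; Devlin, P.; Felikson, A.; Kontorovich, A.; Whitehead, I.}
Arithmetic polyhedra. Preprint (2026), arXiv:2609.05349.

\bibitem{CKP}
{\scshape Champanerkar, A.; Kofman, I.; Purcell, J.}
Geometry of biperiodic alternating links.
{\em J. Lond. Math. Soc. (2)} {\bf 99} (2019), 807--830.

\bibitem{CDW}
{\scshape Chesebro, E.; DeBlois, J.; Wilton, H.}
Some virtually special hyperbolic 3-manifold groups.
{\em Comment. Math. Helv.} {\bf 87} (2012), 727--787.

\bibitem{CC}
{\scshape Conway, J.H.; Coxeter, H.S.M.}
Triangulated polygons and frieze patterns.
{\em Math. Gaz.} {\bf 57} (1973), 87--94 and 175--183.

\bibitem{FK}
{\scshape Futer, D.; Kaplan-Kelly, R.}
Arithmeticity and commensurability of links in thickened surfaces.
arXiv:2409.00490.

\bibitem{FP}
{\scshape Futer, D.; Purcell, J.}
Links with no exceptional surgeries.
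{\em Comment. Math. Helv.} {\bf 82} (2007), 629--664.

\bibitem{HOT}
{\scshape Harnois, J.; Olson, H.; Trapp, R.}
Hyperbolic tangle surgeries and nested links.
{\em Algebr. Geom. Topol.} {\bf 18} (2018), 1573--1602.

\bibitem{HJ}
{\scshape Holm, T.; J\o rgensen, P.}
A $p$-angulated generalisation of Conway and Coxeter's theorem on frieze patterns.
arXiv:1709.09861.

\bibitem{Kel}
{\scshape Kellerhals, R.}
A polyhedral approach to the arithmetic and geometry of hyperbolic link complements.
\url{https://homeweb.unifr.ch/kellerha/pub/Kellerhals-FAL.pdf}.

\bibitem{KMT}
{\scshape Kojima, S.; Mizushima, S.; Tan, S.P.}
Circle packings on surfaces with projective structures.
{\em J. Differential Geom.} {\bf 63} (2003), 349--397.

\bibitem{KN}
{\scshape Kontorovich, A.; Nakamura, K.}
Geometry and arithmetic of crystallographic sphere packings.
{\em Proc. Natl. Acad. Sci. USA} {\bf 116} (2019), 436--441.

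\bibitem{Kwon}
{\scshape Kwon, A.}
Fully augmented links in the thickened torus.
{\em Algebr. Geom. Topol.} {\bf 25} (2025), 1411--1432.

\bibitem{Lac}
{\scshape Lackenby, M.}
The volume of hyperbolic alternating link complements. With an appendix by I. Agol and D. Thurston.
{\em Proc. London Math. Soc. (3)} {\bf 88} (2004), 204--224.

\bibitem{MR}
{\scshape Maclachlan, C.; Reid, A.W.}
The Arithmetic of Hyperbolic 3-Manifolds.
{\em Graduate Texts in Mathematics} {\bf 219}, Springer, 2003.

\bibitem{MMT}
{\scshape Meyer, J.S.; Millichap, C.; Trapp, R.}
Arithmeticity and hidden symmetries of fully augmented pretzel link complements.
{\em New York J. Math.} {\bf 26} (2020), 149--183.

\bibitem{NR}
{\scshape Neumann, W.; Reid, A.W.}
Arithmetic of hyperbolic manifolds.
{\em Topology '90}, de Gruyter, 1992, 273--310.

\bibitem{Pen}
{\scshape Penner, R.C.}
The decorated Teichm\"uller space of punctured surfaces.
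{\em Comm. Math. Phys.} {\bf 113} (1987), 299--339.

\bibitem{Pur}
{\scshape Purcell, J.}
An introduction to fully augmented links.
{\em Contemp. Math.} {\bf 541} (2011), 205--220.

\bibitem{Reid}
{\scshape Reid, A.W.}
Arithmeticity of knot complements.
{\em J. London Math. Soc. (2)} {\bf 43} (1991), 171--184.

\bibitem{Serre}
{\scshape Serre, J.-P.}
Trees. Springer, 1980.

\bibitem{Th}
{\scshape Thurston, W.}
The Geometry and Topology of Three-Manifolds.
Lecture notes, Princeton University, 1980.

\end{thebibliography}

\end{document}
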